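\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem*{theorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\tr}{tr}
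\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\diag}{diag}

\title{A self-dual module construction for the largest Mathieu group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beneish realized the meromorphic Jacobi forms of Mathieu moonshine as regularized vertex algebraic trace functions for subgroups of $M_{24}$ that avoid eight conjugacy classes. We obtain such a realization for the whole group, with $M_{24}$ acting by automorphisms of a self-dual vertex operator superalgebra. The Ramond supertraces of this algebra are the twined $K3$ elliptic genera, multiplied by a fixed theta factor and a power of $4$. A second self-dual algebra gives the twined genera themselves, multiplied by three times a power of $4$. Both are lattice algebras on which $M_{24}$ acts by inner automorphisms. We prove that in this setting the two constants must be divisible by $4$ and by $12$, respectively.
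\end{abstract}
\maketitle

\section{Introduction}

The explanation of monstrous moonshine \cite{CN} rests on a single algebraic object, the vertex operator algebra $V^\natural$ of Frenkel, Lepowsky, and Meurman \cite{FLM}, whose trace functions were determined by Borcherds \cite{Bor}. For Conway's group the same role is played by the vertex operator superalgebra $V^{s\natural}$ \cite{Dun,DMC1}. Both algebras are \emph{self-dual}: they are rational, and each is its own unique irreducible module. This property accounts for the modularity of their trace functions.

In 2010 Eguchi, Ooguri, and Tachikawa \cite{EOT} found dimensions of representations of $M_{24}$ in the elliptic genus of a $K3$ surface. Subsequent work \cite{Che,GHV1,GHV2,EH} attached to each $g\in M_{24}$ a weak Jacobi form $Z_g(\tau,z)$ of weight $0$ and index $1$, together with a mock modular form $H_g(\tau)$. Gannon \cite{Gan} proved that there is a graded $M_{24}$-module with the predicted traces.

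Duncan and Mack-Crane \cite{DMC2} recovered many of the $Z_g$ from the canonically twisted module of $V^{s\natural}$. Beneish \cite{Ben} combined their work with a method of Anagiannis, Cheng, and Harrison \cite{ACH} in order to treat the meromorphic module problem of Duncan and O'Desky \cite{DO}. Put $\vartheta=i\theta_1/\eta$. Her meromorphic Jacobi forms are
\[
M_g(\tau,z)=-\eta^4(\tau)\,\vartheta^{-2}(\tau,z)\,Z_g(\tau,z),
\]
and $\widetilde M_g$ denotes the expansion of $M_g$ in the domain $0<-\operatorname{Im}z<\operatorname{Im}\tau$. She constructs a Clifford module $\widetilde A(\mathfrak p)_\tw$, a Weyl module $\cW(\mathfrak b)_\tw$, and a modification $T$ of the twisted Conway module by further Clifford and Weyl factors. Her main theorem expresses $\widetilde M_g$ as a limit of traces on $\widetilde A(\mathfrak p)_\tw\otimes\cW(\mathfrak b)_\tw\otimes T$, as an auxiliary variable $\gamma$ tends to $-1$. The construction applies to subgroups whose elements each fix a $4$-space in the permutation representation and avoid the classes 3B, 4C, 6B, 12B, 21AB, and 23AB.

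One cannot reach all of $M_{24}$ from $V^{s\natural}$ in this way, because the multipliers of Conway moonshine are inverse to those of Mathieu moonshine (see Johnson-Freyd and Treumann \cite{JFT}). In this work we replace $V^{s\natural}$ by another self-dual algebra and remove every condition on the group. For a positive-definite odd unimodular lattice $L$, let $V_L$ be the associated self-dual vertex operator superalgebra, $V_{L,\tw}$ its irreducible canonically twisted module, and $\zz$ a parity involution of $V_{L,\tw}$.

\begin{theorem}
There are a positive-definite odd unimodular lattice $L$, a faithful action of $M_{24}$ on $V_L$ by inner automorphisms, an invariant current $J$, and an integer $k\geq 1$ such that the following hold for every $g\in M_{24}$.
\begin{enumerate}[\upshape(i)]
\item We have
\[
\tr\left(g\,\zz\,y^{J(0)}q^{L(0)-c/24}\mid V_{L,\tw}\right)=4^k\,\vartheta^4(\tau,z)\,Z_g(\tau,z).
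\]
\item There is a tensor product $\widehat T$ of $V_{L,\tw}$ with Weyl modules, on which $M_{24}$ acts through $V_{L,\tw}$, such that
\[
\lim_{\gamma\to-1}\tr\left(g\,\widehat\zz\,\widetilde p(0)\gamma^{J'(0)}y^{J(0)}q^{L(0)-c/24}\mid \widetilde A(\mathfrak p)_\tw\otimes\cW(\mathfrak b)_\tw\otimes\widehat T\right)=\widetilde M_g(\tau,z).
\]
\end{enumerate}
\end{theorem}

The operators in (ii) are defined in Section \ref{sec:II}. The limit is the one used in \cite{Ben}, where Weyl zero modes contribute a factor $1/4$. Here they contribute $1/4^k$. No limit is taken in (i), and the theta factor in (i) can be exchanged for a factor of $3$.

\begin{Theorem}\label{thm:hol}
There is a positive-definite odd unimodular lattice $L$, with a faithful inner action of $M_{24}$ on $V_L$ that fixes an affine $\mathfrak{sl}_2$ of level one pointwise, such that
\[
\tr\left(g\,\zz\,y^{J(0)}q^{L(0)-c/24}\mid V_{L,\tw}\right)=3\cdot4^k\,Z_g(\tau,z)\qquad(g\in M_{24})
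\]
for some $k\ge1$. Here $J$ is the Cartan current of this $\mathfrak{sl}_2$.
\end{Theorem}

One would most like a self-dual algebra whose traces are exactly the $Z_g$. We do not obtain one, and we show that none exists in the class that we use.

\begin{Theorem}\label{thm:nec}
Let $L$ be a positive-definite odd unimodular lattice, and let $M_{24}$ act on $V_L$ by inner automorphisms fixing a current $J$, in the sense of Section \ref{sec:I}. Suppose that
\[
\tr\left(g\,\zz\,y^{J(0)}q^{L(0)-c/24}\mid V_{L,\tw}\right)=m\,\vartheta^{i}(\tau,z)\,Z_g(\tau,z)\qquad(g\in M_{24})
\]
for integers $m\neq0$ and $i\geq0$. Then $4\mid m$. If $i=0$, then $12\mid m$.
\end{Theorem}

Thus the primes dividing our two constants are exactly the unavoidable ones. We do not determine the least $k$, and we leave open whether a non-inner action can give the constant $1$. Our lattices have very large rank, and $M_{24}$ is far from the full automorphism group. The construction takes the functions $Z_g$ and Gannon's congruences at odd primes as input, so it does not give a new proof of his theorem.

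The construction has two steps. First we write $Z_g$ as a polynomial in values of theta functions at points of order dividing $16$. The coefficients lie in $\Z[\frac12]$ and are independent of $g$, which enters only through its eigenvalues on $\R^{24}$. Then we show that the average of such a polynomial over level structures is, up to a known constant, the supertrace of one orbifold of free fermions by an abelian $2$-group. The orbifold sum is arranged so that each surviving sector contributes one monomial.

Several ingredients come from earlier work. The functions called $\Psi_g$ and $\xi$ below are those of \cite{DMC2,ACH}. Pavlovic and Zwegers \cite{PZ} recently expressed $H_g$ through values at torsion points for $g$ of order less than $10$. Describing a representation by a divisor on an elliptic curve is standard in elliptic cohomology, and our ring $\cC$ is an analogue of Strickland's Chern approximation \cite{Str}. Lemma \ref{lem:lattice} is a lattice form of the free fermionic construction \cite{ABK,KLT}. Self-dual algebras with a prescribed finite symmetry and anomaly were constructed by Evans and Gannon \cite{EG}, without prescribing trace functions. The problem of prescribing the Witten index, with no group action, is studied in \cite{GJF,Pei}.

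In Section \ref{sec:fun} we collect the functions that we need, and in Section \ref{sec:id} we prove the polynomial identity. Section \ref{sec:I} contains the self-dual algebras. We complete the proof of the Main Theorem in Section \ref{sec:II} and prove Theorem \ref{thm:nec} in Section \ref{sec:nec}.

\section{The functions}\label{sec:fun}

Write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, and $y=e(z)$. The letter $\delta$, when it denotes an element of $SL_2(\Z)$, has lower row $(c,d)$. We use
\begin{align*}
\vartheta(\tau,z)&=q^{1/12}(y^{1/2}-y^{-1/2})\prod_{n>0}(1-yq^n)(1-y^{-1}q^n),\\
\wp(\tau,z)&=\frac1{12}+\sum_{n\in\Z}\frac{yq^n}{(1-yq^n)^2}-2\sum_{n>0}\frac{q^n}{(1-q^n)^2},
\end{align*}
and we often suppress $\tau$. A $q$-series is \emph{$p$-integral} if its coefficients are integral over $\Z_{(p)}$. Congruences between series are meant coefficientwise.

For $g\in M_{24}$ let $n_g$ be its order, $h_g$ the length of its shortest cycle, and $\chi(g)$ its number of fixed points. We need the following facts \cite{ATLAS,CD}. The longest cycle has length $n_g$, the map $\ell\mapsto n_gh_g/\ell$ preserves the multiset of cycle lengths, and $h_g\mid12$. Elements with the same cycle shape generate conjugate subgroups. The group has trivial Schur multiplier, and its exponent is $\nu=8\cdot3\cdot5\cdot7\cdot11\cdot23$. For an odd prime $p$, let $N_p$ be the largest divisor of $2\nu$ that is prime to $p$.

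The twined genera are
\begin{equation}\label{eq:Z}
Z_g=\eta^{-4}\vartheta^2\,\bigl(\chi(g)\wp+F_g\bigr).
\end{equation}
Here $F_g$ is a modular form of weight $2$ with rational coefficients that depends only on the cycle shape. We have $F_{\rm1A}=0$ and
\begin{equation}\label{eq:mult}
F_g|\delta=\psi_g(\delta)F_g,\qquad\psi_g(\delta)=e\left(\frac{cd}{n_gh_g}\right)\qquad(\delta\in\Gamma_0(n_g)).
\end{equation}
See \cite{CD,Gan}, or (1.1) and Table 1 of \cite{PZ}. Note that $\psi_g^{12}=1$, and that $\psi_g=1$ if $\chi(g)\ne0$. Table \ref{tab} lists the forms that we need explicitly, including all those for which $n_g$ is not a power of $2$. In it $\eta_\ell=\eta(\ell\tau)$, the form $f_{23}\in S_2(\Gamma_0(23))$ has integer coefficients, and
\[
\Lambda_\ell=\ell G_2(\tau)-\ell^2G_2(\ell\tau),\qquad G_2=-\frac1{24}+\sum_{m,n>0}mq^{mn}.
\]

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
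\begin{tabular}{lll}
\hline
class & cycle shape & $F_g$\\ \hline
2B & $2^{12}$ & $2\eta_1^8/\eta_2^4$\\
3A & $1^63^6$ & $6\Lambda_3$\\
3B & $3^8$ & $2\eta_1^6/\eta_3^2$\\
5A & $1^45^4$ & $2\Lambda_5$\\
6A & $1^22^23^26^2$ & $2(\Lambda_6-\Lambda_2-\Lambda_3)$\\
6B & $6^4$ & $2\eta_1^2\eta_2^2\eta_3^2/\eta_6^2$\\
7AB & $1^37^3$ & $\Lambda_7$\\
10A & $2^210^2$ & $2\eta_1^3\eta_2\eta_5/\eta_{10}$\\
11A & $1^211^2$ & $\frac25(\Lambda_{11}-11\eta_1^2\eta_{11}^2)$\\
12A & $2^14^16^112^1$ & $2\eta_1^3\eta_4^2\eta_6^3/(\eta_2\eta_3\eta_{12}^2)$\\
12B & $12^2$ & $2\eta_1^4\eta_4\eta_6/(\eta_2\eta_{12})$\\
14AB & $1^12^17^114^1$ & $\frac13(\Lambda_{14}-\Lambda_2-\Lambda_7-14\eta_1\eta_2\eta_7\eta_{14})$\\
15AB & $1^13^15^115^1$ & $\frac14(\Lambda_{15}-\Lambda_3-\Lambda_5-15\eta_1\eta_3\eta_5\eta_{15})$\\
21AB & $3^121^1$ & $\frac13\bigl(7\eta_1^3\eta_7^3/(\eta_3\eta_{21})-\eta_1^6/\eta_3^2\bigr)$\\
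23AB & $1^123^1$ & $\frac1{11}(\Lambda_{23}-23f_{23})$\\ \hline
\end{tabular}
\smallskip
\caption{Cycle shapes and forms of weight two.}\label{tab}
\end{table}

\begin{Lemma}\label{lem:F}
Let $p$ be an odd prime, and put $F_{g,\delta}=F_g|\delta+\chi(g)/12$.
\begin{enumerate}[\upshape(i)]
\item $F_{g,1}$ has integer coefficients, and $F_{g,1}\equiv F_{g^p,1}\pmod p$.
\item $F_{g,\delta}$ is $p$-integral for all $\delta\in\Gamma(N_p)$.
\item $4F_{\rm3A}\equiv3F_{\rm3B}\pmod{27}$, and $F_{{\rm3A},\delta}\equiv0\pmod3$ for $\delta\in\Gamma(N_3)\setminus\Gamma_0(3)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Gannon's theorem the coefficients of $\widetilde M_g$ are virtual characters \cite[Proposition 2.3]{Ben}. The expansion of $\wp-\frac1{12}$ is integral, so the coefficients of $F_{g,1}$ are rational virtual characters. This gives (i).

In (ii) we may assume that $p\mid n_g$ and $p\nmid c$, since otherwise \eqref{eq:mult} applies. For $\ell\mid n_g$, the number $\ell/\gcd(c,\ell)$ is then $p$ if $p\mid\ell$, and $1$ otherwise. Hence $\delta$ carries $\prod\eta_\ell^{r_\ell}$ to $p^{-r/2}$ times a series with algebraic integer coefficients, where $r=\sum_{p\mid\ell}r_\ell$. In Table \ref{tab}, positive $r$ occurs only in rows 11A, 14AB, and 15AB, and for the first quotient of 21AB at $p=7$. In these cases $r=2$ and the coefficient is divisible by $p$. For 21AB at $p=3$ both quotients have $r=-2$, which absorbs the denominator. The Fricke involution acts by $-1$ on $S_2(\Gamma_0(23))$, so $23f_{23}|\delta=-f_{23}(\frac{\tau+j}{23})$ for some $j$.

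Finally, $\Lambda_\ell|\delta=\Lambda_\ell$ if $p\nmid\ell$, while for $\ell=p\ell'$ there is an integer $j$ with
\[
\Lambda_\ell|\delta=\ell G_2(\tau)-\ell'^2G_2\left(\frac{\ell'\tau+j}p\right).
\]
All nonconstant coefficients here are algebraic integers, and the constant term is $(\ell'^2-\ell)/24$. This settles $p\ge5$. For $p=3$ the constant terms of $F_g|\delta$ for 3A, 6A, and 15AB are $-\frac12$, $-\frac16$, and $-\frac1{12}$, which equal $-\chi(g)/12$. This proves (ii), and also the second part of (iii).

For the first part of (iii), put $a=\sum_{m,n\in\Z}q^{m^2+mn+n^2}$ and $b=\eta_1^3/\eta_3$. Then $4F_{\rm3A}-3F_{\rm3B}=6(a^2-b^2)$, and $a-b=9\eta_9^3/\eta_3$ by \cite{BBG}.
\end{proof}

We turn to theta functions with characteristics. For a row vector $u=(a,b)\in\Q^2$ put
\begin{equation}\label{eq:theta}
\vartheta_u(z)=e(\tfrac{ab}2)\,q^{a^2/2}y^a\,\vartheta(z+a\tau+b)
=\frac1\eta\sum_{n\in\Z+\frac12}(-1)^{n-\frac12}e\bigl(b(n+\tfrac a2)\bigr)y^{n+a}q^{(n+a)^2/2}.
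\end{equation}
If $Nu\in\Z^2$, then a translation of $u$ by $\Z^2$ multiplies $\vartheta_u$ by a $2N$th root of unity. For $\delta\in SL_2(\Z)$ and $l\in\Z$ we have the classical laws
\begin{equation}\label{eq:laws}
\begin{aligned}
\vartheta_u\left(\delta\tau,\frac z{c\tau+d}\right)&=\varepsilon(\delta)\,e\left(\frac{cz^2}{2(c\tau+d)}\right)\vartheta_{u\delta}(\tau,z),\qquad\varepsilon(\delta)^{12}=1,\\
\vartheta_u(z+l\tau)&=e\bigl(l(\tfrac12-b)\bigr)q^{-l^2/2}y^{-l}\vartheta_u(z).
\end{aligned}
\end{equation}

Let $\TT=(\Q/\Z)^2$, and let $C_n\subset\TT$ be generated by $(0,1/n)$. Call a function on $\HH$ a \emph{$2$-unit} if it and its inverse are holomorphic and have Fourier coefficients integral over $\Z[\frac12]$. By the product formula, $\vartheta_u(0)$ is a $2$-unit whenever $u$ has even order in $\TT$. For $0\neq u\in\TT$ define
\[
\wp(u)=\wp(a\tau+b),\qquad x(u)=\frac{\wp(u)}{\eta^4},\qquad\xi(u)=\frac{\vartheta_u(z)\vartheta_u(-z)}{\vartheta_u(0)^2}.
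\]
The Weierstrass addition formula gives
\begin{equation}\label{eq:add}
\xi(u)=\frac{\vartheta(z)^2}{\eta^4}\bigl(\wp(z)-\wp(u)\bigr),\qquad
x(u)-x(u')=\frac{\vartheta_{u'+u}(0)\,\vartheta_{u'-u}(0)}{\vartheta_u(0)^2\,\vartheta_{u'}(0)^2}.
\end{equation}
Let $u_1,u_2,u_3$ be the points of order $2$, and put $x_i=x(u_i)$. The discriminant formula reads
\begin{equation}\label{eq:disc}
16(x_1-x_2)^2(x_1-x_3)^2(x_2-x_3)^2=1.
\end{equation}

The permutation representation lifts uniquely to a homomorphism $M_{24}\to\Spin(24)$. For each $g$ choose $w=(w_1,\dots,w_{12})$ such that the lift of $g$ is conjugate to $\exp(2\pi iw)$. Then $n_gw$ lies in the root lattice $D_{12}$, and the eigenvalues of $g$ are the $e(\pm w_j)$. Define
\[
\Phi_g(u)=\prod_{j=1}^{12}\frac{\vartheta_u(w_j)\vartheta_u(-w_j)}{\vartheta_u(0)^2}\quad(u\ne0),\qquad
\Psi_g(u)=\prod_{j=1}^{12}\frac{\vartheta_u(w_j)}{\vartheta_u(0)}\quad(u\text{ of order }2).
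\]
For $0\le a<1$ we have
\begin{equation}\label{eq:prod}
\Phi_g(u)=\prod_Y\frac{\det(1-Yg)}{(1-Y)^{24}},
\end{equation}
where $Y$ runs over $e(b)q^{n-1+a}$ and $e(-b)q^{n-a}$ for $n>0$. The function $\Psi_g(\frac12,b)$ is the same product over $Y=e(b)q^{n-1/2}$. The function $\Psi_g(0,\frac12)$ is $2^{-12}\chi_S(g)$ times the product over $Y=-q^n$, where $\chi_S$ is the spin character. Now $\chi_S(g)^2=\det(1+g)$ is $0$ or a power of $4$, because the number of cycles is even. So $\chi_S$ is rational, and $\Phi_g$ and $\Psi_g$ depend only on the cycle shape.

\begin{Lemma}\label{lem:Psi}
For $\delta\in\Gamma_0(n_g)$ we have
\[
\Psi_g(u)(\delta\tau)=\psi_g(\delta)^{-1}\Psi_g(u\delta)(\tau),\qquad\Phi_g(u)(\delta\tau)=\psi_g(\delta)^{-2}\Phi_g(u\delta)(\tau).
\]
If $u$ has $2$-power order and $u\notin C_{n_g}$, then all $SL_2(\Z)$-translates of $\Phi_g(u)$, and of $\Psi_g(u)$ when it is defined, are $2$-units.
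\end{Lemma}

\begin{proof}
Write $u\delta=(a',b')$. Since $cw_j\in\Z$, \eqref{eq:laws} gives
\[
\vartheta_u(\delta\tau,w_j)=\varepsilon(\delta)\,e(-cdw_j^2/2)\,e\bigl(cw_j(\tfrac12-b')\bigr)\,\vartheta_{u\delta}(\tau,dw_j).
\]
The phases linear in $w_j$ cancel in pairs in $\Phi_g$. In $\Psi_g$ their product is $1$, because $c\sum w_j$ is even and $b'\in\frac12\Z$. The vector $dw$ belongs to $g^d$, which has the cycle shape of $g$.

It remains to compute $w^2/2$ modulo $\frac1{n_g}\Z$. Let $B_2$ be the periodic extension of $X^2-X+\frac16$ from $[0,1]$, so that $\sum_{i\bmod\ell}B_2(i/\ell)=1/(6\ell)$. Summing over the cycles of $g$ and using $\ell\mapsto n_gh_g/\ell$, we get $2\sum_jB_2(w_j)=4/(n_gh_g)$. Hence
\[
\tfrac12\sum_j(w_j^2-w_j)\equiv\frac1{n_gh_g}\pmod{\tfrac1{n_g}\Z}.
\]
Since $\frac12\sum w_j\in\frac1{n_g}\Z$, we conclude that $e(-cdw^2/2)=\psi_g(\delta)^{-1}$.

For the last claim, $\vartheta_u(\pm w_j)$ is a root of unity times $\vartheta_{u\pm(0,w_j)}(0)$, and $u\pm(0,w_j)$ has even order.
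\end{proof}

\section{A theta function identity}\label{sec:id}

In this section we write $Z_g$ as a polynomial in the functions just defined. We begin with some standard facts \cite{Katz,KM,KL}.

Let $\cF$ be the field of modular functions of all levels with cyclotomic coefficients. The group $\cG=GL_2(\widehat\Z)$ acts on $\cF$ from the right: $SL_2(\Z)$ acts by substitution, and $\diag(1,d)$ acts on coefficients by raising roots of unity to the power $d$. An element $\sigma\in\cG$ acts on weight zero expressions in the $\wp(u)$ and $\eta^{24}$ by $u\mapsto u\sigma$. Let $\cG(N)$ be the principal congruence subgroup, and let $\cG_0(n)$ be the stabilizer of $C_n$. The latter is topologically generated by $\Gamma_0(n)$ and the matrices $\diag(1,d)$.

For $N\geq3$ let $R_N$ be the ring of $\cG(N)$-invariant elements of $\cF$ that are holomorphic on $\HH$ and have coefficients in $\Z[\frac1N,e(\frac1N)]$. By the $q$-expansion principle, this is the coordinate ring of the moduli scheme of elliptic curves with full level $N$ structure over $\Z[\frac1N]$. In particular it is stable under $\cG$. Put $R=R_{16}$, and fix $u_0\in\TT$ of order $16$.

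A \emph{family} is a function $f(g,\sigma)$ of a cycle shape $g$ of $M_{24}$ and an element $\sigma\in GL_2(\Z/16\Z)$, whose values lie in $\cF$ and are holomorphic on $\HH$, such that
\[
f(g,\sigma)^\delta=f(g,\sigma\delta)\qquad(\delta\in\cG_0(n_g)).
\]
Each $r\in R$ gives the family $r^\sigma$, so the families form an $R$-algebra. Let $\cC$ be the subalgebra generated by the families
\[
\varphi_u(g,\sigma)=\Phi_g(u\sigma)/\Phi_g(u_0\sigma)\qquad(0\neq u\in\TT[16]).
\]

\begin{Proposition}\label{prop:crit}
The algebra $\cC$ is a finitely generated $R$-module. It contains every family $f$ that satisfies the following conditions for all $g$ and $\sigma$ and all odd primes $p$.
\begin{enumerate}[\upshape(a)]
\item $f(g,\sigma)^\delta$ is $p$-integral for $\delta\in\Gamma(N_p)$.
\item $f(g,\sigma)\equiv f(g^p,\sigma)\pmod p$.
\item $4\bigl(f({\rm3A},\sigma)-f({\rm1A},\sigma)\bigr)\equiv3\bigl(f({\rm3B},\sigma)-f({\rm1A},\sigma)\bigr)\pmod{27}$.
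\item $f({\rm3A},\sigma)^\delta\equiv0\pmod3$ for $\delta\in\Gamma(N_3)\setminus\Gamma_0(3)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: symmetric functions.} Let $\cX$ be the finite set of pairs $X=(g,C)$, where $g$ is a cycle shape and $C\subset\TT$ is cyclic of order $n_g$. Write $C=C_{n_g}\sigma^{-1}$ with $\sigma\in\cG$, and put
\[
f[X]=f(g,\sigma)^{\sigma^{-1}},\qquad P_j(X)=(0,w_j)\sigma^{-1}.
\]
The value $f[X]$ is independent of $\sigma$. So is the multiset of the $24$ points $\pm P_j(X)$, which is the union of the subgroups $C[\ell]$ over the cycle lengths $\ell$ of $g$. This embeds the families in $\cF^\cX$, and elements of $R$ become constant functions. We have $f[X\delta]=f[X]^\delta$ for $\delta\in\cG(16)$.

Let $E$ be the universal elliptic curve over $R$, with its torsion points over $\cF$ identified with $\TT$. The function
\[
t(P)=\frac{\wp(u_1)-\wp(u_0)}{\wp(P)-\wp(u_0)},\qquad t(0)=0,
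\]
identifies the quotient of $E\setminus\{\pm u_0\}$ by $\pm1$ with the affine line over $R$. Since $2$ is invertible and $16\nmid\nu$, the finite scheme $E[\nu]$ is a closed subscheme of $E\setminus\{\pm u_0\}$. Hence every even function on $E[\nu]$ is a polynomial in $t$, and this remains true after base change. By \eqref{eq:add},
\[
\varphi_u[X]=\prod_{j=1}^{12}\bigl(1-r_u\,t(P_j(X))\bigr),\qquad r_u=\frac{\wp(u)-\wp(u_0)}{\wp(u_1)-\wp(u_0)}\in R.
\]
The differences $r_u-r_{u'}$ are units for $u\neq\pm u'$. Inverting a Vandermonde matrix, we see that $\cC$ is the algebra of symmetric polynomials in $t(P_1),\dots,t(P_{12})$. These values are integral over $R$, which proves the first assertion.

\emph{Step 2: localization.} Fix an odd prime $p$, and put $B=R_{N_p}\otimes\Z_{(p)}$. This is an \'etale Galois extension of $R\otimes\Z_{(p)}$ with group $\cG(16)/\cG(N_p)$, so it contains an element $b$ of trace $1$. If $f=\sum b_ic_i$ with $b_i\in B$ and $c_i\in\cC$, then equivariance gives $f=\sum\operatorname{Tr}(bb_i)c_i$. As $\frac12\in R$, it suffices to prove $f\in B\cC$ for each $p$.

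For $X=(g,C)$ put $X'=(g^p,pC)$. Since $p^2\nmid\nu$, the prime-to-$p$ parts of the points $\pm P_j(X)$ are the points $\pm P_j(X')$, and these determine $X'$. Over $B$, the scheme $E[\nu]$ is the disjoint union of the translates of its $p$-primary part by the points of order prime to $p$. Let $F$ be the characteristic function of the union of one translate and its negative. If $F(P_j)=1$ for exactly $i$ indices $j$, then the elementary symmetric functions of the $F(P_j)$ are the numbers $\binom i r$. So every integer-valued function of $i$ belongs to $B\cC$. It follows that $B\cC$ contains the characteristic function of each fibre of $X\mapsto X'$, and we may treat the fibres separately.

\emph{Step 3: one fibre.} Fix $X'=(g',C')$, and choose $\sigma\in\cG$ with $C'\sigma=C_{n_{g'}}$. The value $f[X']$ is fixed by $\cG(N_p)$, and $f[X']^\sigma=f(g',\sigma)$ is $p$-integral. So $f[X']\in B$. The other elements of the fibre are the pairs $(g,C'+\langle P\rangle)$, where $0\ne P\in\TT[p]$, $p\mid n_g$, and $g^p=g'$. For such a $g$ put
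\[
f_g(P)=f[g,C'+\langle P\rangle]-f[X'],\qquad f_g(0)=0.
\]
This is $\cG(N_p)$-equivariant and has holomorphic values, so it is an even function on $E[p]$ over $B[\frac1p]$. We claim that it is regular over $B$.

Embed $B$ in $\widehat B=\Z_{(p)}[e(1/N_p)](\!(q^{1/N_p})\!)$ by $b\mapsto b^\sigma$. Then $B[\frac1p]\cap\widehat B=B$. The coordinate ring of $E[p]$ is projective over $B$, so the claim can be checked over $\widehat B$. There $E$ is the Tate curve, the point $P$ with $P\sigma=(a,b)$ has coordinate $Y=e(b)q^a$, and the coordinate ring of $E[p]$ is
\begin{equation}\label{eq:tate}
\prod_{i=0}^{p-1}\widehat B[Y]/(Y^p-q^i).
\end{equation}
In the factor $i=0$ we have
\begin{equation}\label{eq:zero}
f_g=\bigl(f(g,\sigma)-f(g',\sigma)\bigr)\left(1-\frac{1+Y+\dots+Y^{p-1}}p\right),
\end{equation}
which is integral by (b). Each other factor is $\widehat B[q^{1/p}]$. There $f_g=f(g,\sigma)^\delta-f(g',\sigma)$, where $\delta\in\Gamma(N_p)$ carries $C_p$ to $\langle(1/p,0)\rangle$. This is integral by (a), and the claim follows.

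Extend $f_g$ by zero to $E[\nu]$. Then $\sum_jf_g(P_j)$ lies in $B\cC$. It vanishes at $X'$, and its value at $(g,C'+\langle P\rangle)$ is $\frac{p-1}2c_gf_g(P)$, where $c_g$ counts the cycles of $g$ of length divisible by $p$. Unless $p=3$ and $g'={\rm1A}$, Table \ref{tab} shows that there is at most one such $g$, and that $p\nmid c_g$. This proves the proposition on all fibres but one.

\emph{Step 4: the classes {\rm3A} and {\rm3B}.} Let $p=3$ and $g'={\rm1A}$. The even functions on $E[3]$ form a projective $B$-algebra of rank $5$ generated by $t$, so they have the basis $1,t,\dots,t^4$. The third division polynomial in the coordinate $1/t$ has leading coefficient $3$, whence $3t\in t^2B[t]$ on $E[3]$.

Write a function on the fibre that vanishes at $X'$ as a pair, with entries for 3A and 3B. The power sums of the $t(P_j)$ are $\pi_i=(6t^i,8t^i)$. Their third elementary symmetric function is $(20t^3,56t^3)$, and $\pi_1\pi_{i-1}-6\pi_i=(0,16t^i)$ for $i\ge2$. Therefore $B\cC$ contains
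\[
(3t,4t),\quad(0,3t),\quad(t^3,0),\quad\text{and}\quad(0,t^i),\ (3t^i,0)\quad(i\geq2).
\]
Write $f_{\rm3A}=\sum_{i=1}^4a_it^i$ and $f_{\rm3B}=\sum_{i=1}^4b_it^i$. It remains to prove that
\begin{equation}\label{eq:goal}
a_1\equiv a_2\equiv a_4\equiv0\pmod3,\qquad4a_1\equiv3b_1\pmod9.
\end{equation}

The ring $\widehat B/3$ is a product of fields. Consider \eqref{eq:tate} over one of them. By (b) and (c) we have $f({\rm3A},\sigma)\equiv f({\rm1A},\sigma)\pmod9$, so \eqref{eq:zero} shows that $f_{\rm3A}$ vanishes in the factor $i=0$. By (d) it is a scalar in the other two factors, and the scalars agree because it is even. The function $t^3$ has the same properties, since the characteristic is $3$ and $t(0)=0$. It is nonzero, being a basis vector. So $f_{\rm3A}$ is a multiple of $t^3$, which gives the first part of \eqref{eq:goal}.

Let $t_0$ be the value of $t$ at $Y=e(1/3)$. From $3\wp(0,\frac13)-3\wp(u_0\sigma)\equiv-1\pmod3$ we see that $t_0/3$ is a unit of $\widehat B$. Condition (c) now reads $4a_1t_0\equiv3b_1t_0\pmod{27}$, which is the second part of \eqref{eq:goal}.
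\end{proof}

Next we describe the coefficient ring.

\begin{Lemma}\label{lem:R}
Every element of $R$ is a homogeneous polynomial over $\Z[\frac12]$ in the differences $x(u)-x(u')$, where $u$ and $u'$ are nonzero points of $\TT[16]$. The degree can be any sufficiently large multiple of $6$.
\end{Lemma}

\begin{proof}
Let $R'$ be the $\Z[\frac12]$-span of the products of differences whose number of factors is divisible by $6$. By \eqref{eq:disc} it suffices to show that $R\subset R'$. The product of $(x(u)-x(u'))^6$ over all pairs with $u\ne\pm u'$ is a $\cG$-invariant $2$-unit, hence is plus or minus a power of $2$. So $R'$ contains every ratio of two nonzero differences. In particular it contains
\[
y_u=\frac{x(u)-x_1}{x_2-x_1},
\]
and it contains $R^{\cG(2)}=\Z[\frac12][\lambda^{\pm1},(1-\lambda)^{-1}]$, where $\lambda=16q^{1/2}+\cdots$ is the Legendre function. For $r\in R$ consider the polynomial
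\[
\sum_{\delta\in\cG(2)/\pm\cG(16)}r^\delta\prod_{u\neq\pm u'}\frac{Y_u-y_{u'\delta}}{y_{u\delta}-y_{u'\delta}}
\]
in variables $Y_u$. Its coefficients lie in $R^{\cG(2)}$. At $Y_u=y_u$ a term vanishes unless $u\delta=\pm u$ for all $u$, that is, unless $\delta\equiv\pm1\pmod{16}$. So its value is $r$, and $r\in R'$.
\end{proof}

A \emph{monomial of type $(D_1,D_2,D_3)$} is a formal product of one factor $\Psi$, of $D_1$ factors $\Phi$, of $D_2$ factors $\xi$, and of $D_3$ differences $x(u)-x(u')$. All arguments are nonzero points of $\TT[16]$, and the argument of $\Psi$ has order $2$. If $\cP$ is a sum of monomials, then $\cP(g,\sigma)$ denotes the function obtained by using $\Psi_g$ and $\Phi_g$ and replacing each argument $u$ by $u\sigma$.

\begin{Proposition}\label{prop:id}
There are an odd integer $k_0>0$ and a finite sum $\cP$ of monomials of one type $(D,1,D')$, with repetitions allowed, such that
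\[
\cP(g,\sigma)=2^{k_0}Z_g\qquad\text{for all }g\in M_{24}\text{ and }\sigma\in GL_2(\Z/16\Z).
\]
\end{Proposition}

\begin{proof}
Since $\varphi_{u_0}=1$ and $\cC$ is finite over $R$, the products of $D$ of the $\varphi_u$ span $\cC$ for all large $D$. Fix such a $D$ with $D\equiv5\pmod6$. By \eqref{eq:Z} and \eqref{eq:add},
\begin{equation}\label{eq:ZA}
Z_g=\chi(g)\,\xi(u_1\sigma)+A(g,\sigma)\bigl(\xi(u_1\sigma)-\xi(u_2\sigma)\bigr),\qquad
A(g,\sigma)=\frac{F_g+\chi(g)\wp(u_1\sigma)}{\wp(u_2\sigma)-\wp(u_1\sigma)}.
\end{equation}
Put $i(g,\sigma)=1$ if $u_1\sigma\notin C_{n_g}$, and $i(g,\sigma)=2$ otherwise. Then $u_i\sigma\notin C_{n_g}$ for $i=i(g,\sigma)$. For $i\in\{1,2\}$ and $\alpha\in\{\chi,A\}$ define
\[
f_{i,\alpha}(g,\sigma)=\frac{\alpha(g,\sigma)}{\Psi_g(u_i\sigma)\,\Phi_g(u_0\sigma)^D}
\]
if $i=i(g,\sigma)$, and $f_{i,\alpha}(g,\sigma)=0$ otherwise.

By Lemma \ref{lem:Psi} the denominator is a $2$-unit with multiplier $\psi_g^{-2D-1}=\psi_g$ on $\Gamma_0(n_g)$. The numerator has the same multiplier, by \eqref{eq:mult} and because $\chi(g)\psi_g=\chi(g)$. The behaviour under $\diag(1,d)$ is read off from \eqref{eq:prod} and the rationality of $F_g$ and $\Psi_g$. Thus $f_{i,\alpha}$ is a family. We check the conditions of Proposition \ref{prop:crit}.

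The series $\wp(u_1\sigma)-\frac1{12}$ has coefficients in $\Z[\frac12]$, and the denominator of $A$ is a $2$-unit. So (a) and (d) follow from Lemmas \ref{lem:F} and \ref{lem:Psi}. Condition (b) follows from Lemma \ref{lem:F}(i) and the product formulas, since replacing $g$ by $g^p$ does not change $i(g,\sigma)$ and changes $\chi(g)$, $\chi_S(g)$, and $\det(1-Yg)$ by multiples of $p$.

For (c), consider triples of $3$-integral series, indexed by 1A, 3A, and 3B, that are congruent modulo $3$ and satisfy (c). Their first two entries agree modulo $9$, and it follows that such triples are closed under multiplication. They include $\chi=(24,6,0)$, for which (c) is an equality. By Lemma \ref{lem:F}(iii) they therefore include $A$. They also include $(1,K^3,K^4)$ whenever $K\equiv1\pmod3$, since both sides of (c) are then $12(K-1)$ modulo $27$. The reciprocals of $\Psi_g$ and $\Phi_g$ have this last form. Indeed $(1-Y^3)/(1-Y)^3\equiv1\pmod 3$, and $\chi_S$ takes the values $2^{12},2^6,2^4$, the signs being fixed by congruence modulo $3$. This proves (c).

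Thus each $f_{i,\alpha}$ is homogeneous of degree $D$ in the $\varphi_u$, with coefficients in $R$. Substitute
\[
\alpha=\sum_{i=1,2}\Psi_g(u_i\sigma)\,\Phi_g(u_0\sigma)^Df_{i,\alpha}
\]
in \eqref{eq:ZA}, and apply Lemma \ref{lem:R} with a common degree $D'>0$. This writes $Z_g$ as a $\Z[\frac12]$-linear combination of monomials of type $(D,1,D')$, with coefficients independent of $g$ and $\sigma$. Multiply by $2^{k_0}$ for a large odd $k_0$, and absorb each negative sign by reversing a difference.
\end{proof}

\section{Module construction I}\label{sec:I}

In this section we turn Proposition \ref{prop:id} into a self-dual algebra. We refer to \cite{Kac,Don} for lattice vertex superalgebras and their modules.

Let $L\subset\R^r$ be an odd unimodular lattice, and choose $\rho$ such that $2\rho$ is a characteristic vector of $L$. Then $V_L$ is self-dual of central charge $r$, and $V_{L,\tw}=V_{L+\rho}$. The parity involution $\zz$ acts on the summand with momentum $\lambda+\rho$ by $\pm(-1)^{\lambda^2}$, and we are free to choose the overall sign. For $\mathbf z\in\mathbb C^r$, the trace of $\zz\,e(\mathbf z(0))\,q^{L(0)-c/24}$ on $V_{L,\tw}$ is
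\begin{equation}\label{eq:Theta}
\Theta_L(\tau,\mathbf z)=\pm\frac1{\eta^r}\sum_{\lambda\in L}(-1)^{\lambda^2}e\bigl(\mathbf z\cdot(\lambda+\rho)\bigr)q^{(\lambda+\rho)^2/2}.
\end{equation}

A vector $\jmath\in\R^r$ defines a current $J$. The vectors of norm $2$ in $L$ that are orthogonal to $\jmath$ form a root system. Its simply connected compact group $K$ acts compatibly on $V_L$ and $V_{L,\tw}$ by exponentials of zero modes, and commutes with $\zz$, $J(0)$, and $L(0)$. By an \emph{action by inner automorphisms fixing $J$} we mean a homomorphism $M_{24}\to K$. If the image of $g$ is conjugate in $K$ to $\exp(2\pi i\mathbf w)$, then
\begin{equation}\label{eq:inner}
\tr\left(g\,\zz\,y^{J(0)}q^{L(0)-c/24}\mid V_{L,\tw}\right)=\Theta_L(\tau,\mathbf w+z\jmath).
\end{equation}

Our first lemma describes an abelian orbifold of $r$ complex fermions.

\begin{Lemma}\label{lem:lattice}
Let $Q=(Q_1,\dots,Q_r)$ be integral linear forms that generate the dual of $\Z^l$. Suppose that $Q(a)\cdot Q(b)\in2N^2\Z$ for all $a,b\in\Z^l$. Put $P=Q(\frac1N\Z^l)$ and $L_0=\{\lambda\in\Z^r:\lambda\cdot P\subset\Z\}$. Then $L=L_0+P$ is unimodular, and for a suitable sign in \eqref{eq:Theta},
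\[
\Theta_L(\tau,\mathbf z)=\frac1{N^l}\sum_{a,b\in(\frac1N\Z/\Z)^l}\ \prod_{i=1}^r\vartheta_{(Q_i(a),Q_i(b))}(z_i).
\]
\end{Lemma}

\begin{proof}
All inner products in $P$ are even, so $L$ is integral. We have $P\cap\Z^r=P\cap L_0=Q(\Z^l)$. Hence $L_0$ has index $N^l$ in both $\Z^r$ and $L$, and $L$ is unimodular. The character $v\mapsto e(\frac12\sum v_i)$ of $P$ is trivial on $P\cap\Z^r$, so it is given by pairing with an element of $\Z^r$. Thus there is $\rho\in(\Z+\frac12)^r$ with $\rho\cdot P\subset\Z$, and $2\rho$ is characteristic for $L$.

By \eqref{eq:theta}, the summand for $(a,b)$ equals
\[
\frac1{\eta^r}\sum_{n\in(\Z+\frac12)^r}(-1)^{\sum(n_i-\frac12)}\,e\bigl(Q(b)\cdot n\bigr)\,e\bigl(\mathbf z\cdot(n+Q(a))\bigr)\,q^{(n+Q(a))^2/2}.
\]
Vectors of $Q(\Z^l)$ have even coordinate sum, so this depends only on $a$ and $b$ modulo $\Z^l$. The average over $b$ restricts $n$ to $\rho+L_0$. The vectors $n+Q(a)$ then run once through $\rho+L$, and the sign of $\rho+\lambda$ is a constant times $(-1)^{\lambda^2}$.
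\end{proof}

The next lemma selects the sectors. Fix $\mu\geq1$ and a power of two $N\geq\max(16,\mu)$. Put $\kappa=24N^2$ and
\[
s(u)=\vartheta_u(0)^\kappa\qquad(u\in\TT[N]).
\]
This is well defined and even in $u$, and it vanishes only for $u=0$. We have the distribution relation for Siegel functions (cf.\ \cite{KL})
\begin{equation}\label{eq:dist}
\prod_{0\neq u\in\TT[N]}s(u)=N^\kappa.
\end{equation}
Indeed, the product is a modular function of level one with no zeros or poles on $\HH$, and its leading coefficient is $\prod_{j=1}^{N-1}(2\sin(\pi j/N))^\kappa$.

Consider variables $c_1,c_1',\dots,c_\mu,c_\mu'\in\TT[N]$, and put $v=\sum c_j$ and $v'=\sum c_j'$. For $\iota=(i,i')$ with $0\le i,i'<N$ put $v_\iota=iv+i'v'$. Define
\begin{gather*}
S_{\iota_0}(u)=s(v_{\iota_0})\prod_{\iota\neq(0,0),\,\iota_0}s(v_\iota-u),\\
\mathcal S=\prod_{\iota\neq(0,0)}s(v_\iota)\cdot\prod_{j=1}^\mu S_{(1,0)}(c_j)\,S_{(0,1)}(c_j')\,S_{(1,1)}(c_j+c_j').
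\end{gather*}

\begin{Lemma}\label{lem:select}
We have $\mathcal S=N^{\kappa(3\mu+1)}$ if $(v,v')$ is a basis of $\TT[N]$, one pair $(c_j,c'_j)$ equals $(v,v')$, and all the other pairs are $(0,0)$. Otherwise $\mathcal S=0$.
\end{Lemma}

\begin{proof}
The first product vanishes unless $(v,v')$ is a basis, and then it equals $N^\kappa$. In that case $S_{\iota_0}(u)$ vanishes unless $u$ is $0$ or $v_{\iota_0}$. At both of these points it equals $N^\kappa$, by \eqref{eq:dist} and the evenness of $s$. The three conditions for the index $j$ therefore say that $(c_j,c_j')$ is $(0,0)$ or $(v,v')$. Since $\sum c_j=v$, the number of nonzero pairs is $1$ modulo $N$. It is at most $N$, so it is $1$.
\end{proof}

We can now realize the sum over level structures of any polynomial of the kind found in Section \ref{sec:id}.

\begin{Theorem}\label{thm:real}
Let $\cP$ be a sum of $\mu$ monomials of type $(D_1,D_2,D_3)$, and let $N$ be as above. There is a unimodular lattice $L$ containing the root lattice $D_{12}\oplus A_{23}^{D_1}\oplus A_1^{D_2}$, and an integer $k_1>0$, such that
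\[
\Theta_L(\tau,\mathbf w+z\jmath)=N^{2k_1}\sum_{\sigma\in GL_2(\Z/N\Z)}\cP(g,\sigma)\qquad(g\in M_{24}).
\]
Here $\jmath$ is the sum of the positive roots of $A_1^{D_2}$. The vector $\mathbf w$ has component $w$ along $D_{12}$ and component $(w,-w)$ along each $A_{23}$.
\end{Theorem}

\begin{proof}
We first clear the denominators. By the definitions and \eqref{eq:add},
\begin{equation}\label{eq:blocks}
\begin{aligned}
\Psi_g(u)s(u)&=\vartheta_u(0)^{\kappa-12}\textstyle\prod_j\vartheta_u(w_j),\\
\Phi_g(u)s(u)&=\vartheta_u(0)^{\kappa-24}\textstyle\prod_j\vartheta_u(w_j)\vartheta_u(-w_j),\\
\xi(u)s(u)&=\vartheta_u(0)^{\kappa-2}\,\vartheta_u(z)\vartheta_u(-z),\\
(x(u)-x(u'))s(u)s(u')&=\vartheta_u(0)^{\kappa-2}\vartheta_{u'}(0)^{\kappa-2}\,\vartheta_{u'+u}(0)\vartheta_{u'-u}(0).
\end{aligned}
\end{equation}
Call the four right-hand sides, together with $s(u)$ itself, \emph{blocks}. Each block is a product of theta functions whose characteristics are integral linear forms in its arguments. The sum of the squares of these forms is $\kappa u^2$, or $\kappa(u^2+u'^2)$ for the fourth block.

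Let $\omega$ be the number of arguments in a monomial. For each argument $u$, multiply the monomial by $s(u)\prod_{u'\neq0,u}s(u')=N^\kappa$. We obtain a single product of blocks $\Pi_g(U_1,U_2,\dots)$, and points $t_{ij}\in\TT[N]$ independent of $g$, such that the $j$th monomial $\cP_j$ satisfies
\[
N^{\kappa\omega}\,\cP_j(g,\sigma)=\Pi_g(t_{1j}\sigma,t_{2j}\sigma,\dots)\qquad(\sigma\in GL_2(\Z/N\Z)).
\]
Write $t_{ij}=(A_{ij},B_{ij})/N$ with integers $A_{ij}$ and $B_{ij}$, and set
\[
U_i=\sum_{j=1}^\mu(A_{ij}c_j+B_{ij}c_j').
\]
If the $j$th pair is the only nonzero one, then $U_i=t_{ij}\sigma$, where $\sigma$ has rows $Nv$ and $Nv'$. Lemma \ref{lem:select} therefore gives
\begin{equation}\label{eq:sum}
\frac1{N^{2\mu}}\sum_{c_j,c_j'\in\TT[N]}\mathcal S\cdot\Pi_g(U_1,U_2,\dots)=N^{\kappa(3\mu+1+\omega)-2\mu}\sum_\sigma\cP(g,\sigma).
\end{equation}
The exponent of $N$ is positive and even.

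The summand on the left is a product of blocks. It is thus a product of functions $\vartheta_{Q_i}(z_i)$, where the $Q_i$ are integral linear forms in the $2\mu$ variables and do not depend on $g$. By the remark after \eqref{eq:blocks}, the bilinear form $Q(a)\cdot Q(b)$ is divisible by $\kappa$. The forms $v$, $v'$, $v'-c_j$, and $v-c_j'$ occur among the $Q_i$, and they generate all integral forms. So Lemma \ref{lem:lattice} identifies the left side of \eqref{eq:sum} with $\Theta_L(\tau,\mathbf z)$ for a unimodular lattice $L$.

It remains to locate the roots. The $24$ coordinates that carry $\pm w_j$ in a block of the second kind share one linear form. So the differences of the corresponding unit vectors are orthogonal to $P$, and they span a copy of $A_{23}$ in $L_0$. In the same way each block of the third kind gives a copy of $A_1$. The $12$ coordinates that carry $w_j$ in the first block also share one form. Its coefficients are divisible by $N/2$, since the argument of $\Psi$ has order $2$ in every monomial. On $P$ these coordinates are therefore equal and lie in $\frac12\Z$, so $D_{12}\subset L_0$. Finally, $\mathbf z=\mathbf w+z\jmath$ by \eqref{eq:blocks}.
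\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hol} and of part {\rm(i)} of the Main Theorem]
Apply Theorem \ref{thm:real} to the sum $\cP$ of Proposition \ref{prop:id}. Since $|GL_2(\Z/N\Z)|=\frac38N^4$ and $k_0$ is odd, we get
\[
\Theta_L(\tau,\mathbf w+z\jmath)=3\cdot2^{k_0-3}N^{2k_1+4}Z_g=3\cdot4^kZ_g
\]
with $k\ge1$. Here $\jmath$ is a single root, which generates an affine $\mathfrak{sl}_2$ of level one.

For the Main Theorem we use instead
\[
\cP'=\cP\cdot\xi(u_1)^2(x_1-x_2)(x_1-x_3)(x_2-x_3)^2.
\]
By \eqref{eq:add}, $\xi(u)^2$ is a quadratic polynomial in $x(u)$ with leading coefficient $\vartheta^4$. Its second divided difference is therefore
\[
\sum_{i=1}^3\frac{\xi(u_i)^2}{\prod_{j\neq i}(x_i-x_j)}=\vartheta^4.
\]
Together with \eqref{eq:disc} this gives $\sum_\sigma\cP'(g,\sigma)=2^{k_0-7}N^4\vartheta^4Z_g$. The lattice attached to $\cP'$ thus satisfies $\Theta_L(\tau,\mathbf w+z\jmath)=4^k\vartheta^4Z_g$ for another $k\ge1$.

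In both cases $L$ is odd, since for an even lattice $\Theta_L(\tau,0)$ has a pole at the cusp. Map $M_{24}$ to $\Spin(24)\times SU(24)^D$ by the permutation representation in each factor. This is an action by inner automorphisms that fixes the currents of $A_1^{D_2}$. It is faithful, because it is faithful on $\mathfrak{so}_{24}\subset(V_L)_1$. The image of $g$ is conjugate to $\exp(2\pi i\mathbf w)$, and \eqref{eq:inner} completes the proof.
\end{proof}

\section{Module construction II}\label{sec:II}

We now pass to the meromorphic forms, using the Clifford and Weyl modules of \cite[Sections 3 and 4]{Ben}. The module $\widetilde A(\mathfrak p)_\tw$ is a tensor product of four twisted Clifford modules, $\widetilde p(0)$ is the product of their zero modes, and
\begin{equation}\label{eq:cliff}
\tr\left(\widetilde p(0)q^{L(0)-c/24}\mid\widetilde A(\mathfrak p)_\tw\right)=\eta^4.
\end{equation}
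Let $\cW(\mathfrak b)$ be the Weyl module vertex operator algebra of a four-dimensional symplectic space $\mathfrak b$, let $\cW(\mathfrak b)_\tw$ be its canonically twisted module, and let $J_{\mathfrak b}$ be its charge current. Then
\begin{align}
\tr\left(y^{J_{\mathfrak b}(0)}q^{L(0)-c/24}\mid\cW(\mathfrak b)\right)&=q^{\frac1{12}}\prod_{n>0}(1-y^{-1}q^{n-\frac12})^{-2}(1-yq^{n-\frac12})^{-2},\label{eq:W}\\
\tr\left(y^{J_{\mathfrak b}(0)}q^{L(0)-c/24}\mid\cW(\mathfrak b)_\tw\right)&=y^{-1}q^{-\frac16}\prod_{n>0}(1-y^{-1}q^{n-1})^{-2}(1-yq^n)^{-2}.\label{eq:Wtw}
\end{align}
The second trace is the expansion of $\vartheta^{-2}$ in the domain $0<-\operatorname{Im}z<\operatorname{Im}\tau$. Put
\[
\cK=\cW(\mathfrak b)_\tw\otimes\cW(\mathfrak b)\otimes\cW(\mathfrak b),
\]
and let $J'$ be the sum of the charge currents of the first two factors. Limits in $\gamma$ are taken from $|\gamma|>1$.

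\begin{Lemma}\label{lem:K}
We have $\lim_{\gamma\to-1}\tr\left(\gamma^{J'(0)}q^{L(0)-c/24}\mid\cK\right)=-\frac14$.
\end{Lemma}

\begin{proof}
By \eqref{eq:W} and \eqref{eq:Wtw} the limit is $-\frac14\prod_{n>0}(1+q^n)^{-4}(1-q^{2n-1})^{-4}$. The product is $1$ by Euler's identity.
\end{proof}

Take $L$ and $k$ from part (i) of the Main Theorem, and define
\[
\widehat T=\cW(\mathfrak b)_\tw^{\otimes2}\otimes\cK^{\otimes k}\otimes V_{L,\tw},\qquad\widehat\zz=(-1)^{k+1}\zz.
\]
On $\widetilde A(\mathfrak p)_\tw\otimes\cW(\mathfrak b)_\tw\otimes\widehat T$, let $L(0)$ and $c$ be the sums over all factors, and let $J'(0)$ be the sum over the copies of $\cK$. Let $J(0)$ be the sum of $\jmath(0)$ and the charge operators of the three copies of $\cW(\mathfrak b)_\tw$ outside $\cK^{\otimes k}$. The following is part (ii) of the Main Theorem.

\begin{Theorem}
For every $g\in M_{24}$,
\[
\lim_{\gamma\to-1}\tr\left(g\,\widehat\zz\,\widetilde p(0)\gamma^{J'(0)}y^{J(0)}q^{L(0)-c/24}\mid\widetilde A(\mathfrak p)_\tw\otimes\cW(\mathfrak b)_\tw\otimes\widehat T\right)=\widetilde M_g(\tau,z).
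\]
\end{Theorem}

\begin{proof}
By \eqref{eq:cliff}, \eqref{eq:Wtw}, Lemma \ref{lem:K}, and part (i), the left side is the expansion of
\[
(-1)^{k+1}\cdot\eta^4\cdot\vartheta^{-6}\cdot(-\tfrac14)^k\cdot4^k\vartheta^4Z_g=-\eta^4\vartheta^{-2}Z_g=M_g.\qedhere
\]
\end{proof}

\begin{Example}
By restriction we obtain constructions for $M_{23}$ and $L_2(23)$, which contain elements of order $23$, and for the octad group $2^4\colon A_8$, which meets the class 4C. None of these is covered by the construction in \cite{Ben}. The trace of an element of order $23$ involves the cusp form $f_{23}$, which comes from the two-dimensional Jacobian $J_0(23)$.
\end{Example}

\section{The constants}\label{sec:nec}

In this section we prove Theorem \ref{thm:nec}, and we keep its hypotheses throughout. Poisson summation gives
\begin{equation}\label{eq:jac}
\Theta_L\left(\delta\tau,\frac{\mathbf z}{c\tau+d}\right)=\varepsilon_L(\delta)\,e\left(\frac{c\,\mathbf z^2}{2(c\tau+d)}\right)\Theta_L(\tau,\mathbf z)
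\end{equation}
for a character $\varepsilon_L$ of $SL_2(\Z)$. Let $g$ be conjugate in $K$ to $\exp(2\pi i\mathbf w)$, and put $\beta=n_g\mathbf w$. This vector lies in the root lattice of $K$.

\begin{Lemma}\label{lem:beta}
If $g$ is in class {\rm2B} or {\rm3B}, then $\beta^2\equiv-2\pmod{2n_g}$.
\end{Lemma}

\begin{proof}
Write $n=n_g=h_g$. Apply \eqref{eq:jac} with $\delta=\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$ and $\mathbf z=\beta\tau+\mathbf w+z\jmath$. Since $\beta$ has even norm, we have $\Theta_L(\tau,\mathbf z'+\beta\tau)=q^{-\beta^2/2}e(-\beta\cdot\mathbf z')\Theta_L(\tau,\mathbf z')$. It follows that
\[
Z_g/Z_{\rm1A}=\Theta_L(\tau,\mathbf w+z\jmath)/\Theta_L(\tau,z\jmath)
\]
is multiplied by $e(-\beta^2/2n)$ under $\delta$. By \eqref{eq:mult} this factor is $e(1/n)$.
\end{proof}

\begin{Proposition}
We have $4\mid m$.
\end{Proposition}

\begin{proof}
Let $g$ be in class 2B. The character table \cite{ATLAS} shows that in every nontrivial irreducible representation both eigenspaces of $g$ have dimension at least $11$, and that the dimension of the $(-1)$-eigenspace is divisible by $4$.

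Consider the simple factors of $K$. A factor $SU(l)$ contributes to $\beta^2$, modulo $4$, the dimension of the $(-1)$-eigenspace of $g$ on $\mathbb C^l$. So it contributes $0$. The map from $M_{24}$ to a factor of type $E$ is trivial. Indeed, the image of the supersolvable subgroup $23\colon11$ normalizes a maximal torus \cite{BS}. It lies in that torus, because the order of the Weyl group is prime to $11$ and $23$, and so the map is not injective. Since $\beta^2\equiv2\pmod4$, the group $M_{24}$ must map nontrivially to some factor $\Spin(2l)$.

Both eigenspaces of $g$ on $\R^{2l}$ then have dimension at least $11$. So, in the standard coordinates of $D_l$, the vector $\mathbf w$ has at least six entries in $\Z$ and at least six in $\Z+\frac12$. A vector of $L+\rho$ projects to $D_l^*$, so its $l$ coordinates lie all in $\Z$ or all in $\Z+\frac12$. Hence every vector of $L+\rho+\mathbf w$ has at least six of these coordinates in $\Z+\frac12$. Changing an even number of their signs translates the vector by an element of $D_l$, and preserves its norm and its product with $\jmath$. These sign changes act freely. Therefore all coefficients of
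\[
\frac1{\eta^r}\sum_{\lambda\in L}(-1)^{\lambda^2}y^{\jmath\cdot(\lambda+\rho)}q^{(\lambda+\rho+\mathbf w)^2/2}
\]
are divisible by $32$. Now apply \eqref{eq:jac} with $\tau\mapsto-1/\tau$ to the quotient $Z_g/Z_{\rm1A}$. It shows that this series is $\pm m\vartheta^i$ times the transform of $Z_{\rm2B}$. By Table \ref{tab} it equals
\[
\pm8m\,\vartheta^{i+2}\,\eta(\tau)^4/\eta(\tau/2)^4.
\]
The leading coefficient is $\pm8m$, so $4\mid m$.
\end{proof}

The last step uses the vanishing of constant terms in weight two, in the manner of Schellekens \cite{Sch}.

\begin{Proposition}
If $i=0$, then $3\mid m$.
\end{Proposition}

\begin{proof}
Here $\Theta_L(\tau,0)=24m$, so $\varepsilon_L$ is trivial. Let $g$ be in class 3B, and let $\Theta_2(\tau)$ be the coefficient of $(2\pi\sqrt{-1}\,z)^2/2$ in $\Theta_L(\tau,z\beta)$. By \eqref{eq:jac}, $\Theta_2-2m\beta^2E_2$ is a weakly holomorphic modular form of weight $2$ and level one, where $E_2=-24G_2$. Its constant term is therefore zero. Writing $\sum_\lambda a(\lambda)e(\lambda\cdot\mathbf z)$ for the coefficient of $q^0$ in $\Theta_L$, we obtain
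\[
\sum_\lambda a(\lambda)(\lambda\cdot\beta)^2=2m\beta^2.
\]
By Lemma \ref{lem:beta} the right side is $2m$ modulo $3$. The element $g$ acts on the weight $\lambda$ by $e(\lambda\cdot\beta/3)$. So modulo $3$ the left side is the superdimension of the sum of the nontrivial eigenspaces of $g$ at $L(0)=c/24$. The supertraces of $1$, $g$, and $g^2$ on this level are $24m$, $0$, and $0$, so that superdimension is $16m$. Thus $16m\equiv2m\pmod3$, and $3\mid m$.
\end{proof}

The two propositions together prove Theorem \ref{thm:nec}.

\end{document}
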